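# Long-wavelength NMR relaxation in the spin-1/2 Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q\approx0$ part of the spin-lattice relaxation rate $1/T_1$ of the antiferromagnetic spin-1/2 Heisenberg chain is studied at low temperature. To leading order in the marginal coupling $g\approx1/\ln(J/T)$, the low-energy field theory reduces to a classical integrable wave equation with white-noise initial data. This gives $1/T_1\propto T\,\Phi(\omega/\omega_0)$, where $\omega$ is the Larmor frequency, $\omega_0=\pi g^2T/4$, and $\Phi$ contains no free parameters. The single-point spin autocorrelation of the wave equation is proved to be asymptotic to $Kt^{-2/3}$, with $0<K<\infty$. The diffusive $\omega^{-1/2}$ law of earlier theory is thereby replaced by $1/T_1\propto T^{4/3}\ln^{-2/3}(J/T)\,\omega^{-1/3}$.

---

Nuclear relaxation in compounds such as Sr$_2$CuO$_3$ probes the slow dynamics of the spin-1/2 hamiltonian

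$$H=J\sum_i\vec S_i\cdot\vec S_{i+1}.\tag{1}$$

Sandvik [1] computed the NMR rates of this model by quantum Monte Carlo. The results supported Sachdev's theory [2] of the staggered fluctuations, and also showed a large $q\approx0$ contribution to $1/T_1$ which that theory omits. The staggered part has since been obtained with subleading logarithms [3]. The uniform part, which is isolated by $^{17}$O NMR [4], is less well understood. Sirker, Pereira, and Affleck [5] resummed a perturbative self-energy and found diffusion, with $1/T_1\propto\omega^{-1/2}$. Simulations [6] and kinetic theory [7] later indicated a dynamic exponent $3/2$, and Dupont, Sherman, and Moore [8] fitted the local autocorrelation to $t^{-2/3}$ with an empirical amplitude $\propto T^2$. The exponent $3/2$ has recently been proved for the second spatial moment of the correlations at infinite temperature [9]. That moment, however, does not determine the correlation at a single point, which is what NMR measures.

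Here the uniform part of the rate is shown to have the low-temperature form (with $\hbar=k_B=1$)

$$\Big({1\over T_1}\Big)_0={2A_0^2\,T\over\pi^3J^2}\,\Phi\Big({\omega\over\omega_0}\Big),\qquad\omega_0={\pi g^2T\over4},\qquad\Phi(\Omega)=1+\int_0^\infty c(\tau)\cos\Omega\tau\,d\tau .\tag{2}$$

$A_0$ is the hyperfine form factor at $q=0$, and $c(\tau)$ is the autocorrelation function of a classical field with no parameters. The central result is that the limit

$$K=\lim_{\tau\to\infty}\tau^{2/3}c(\tau)\tag{3}$$

exists and satisfies $0<K<\infty$. For $\omega\ll\omega_0$ it follows that

$$\Big({1\over T_1}\Big)_0\simeq{\sqrt3\,\Gamma(1/3)\,K\over\pi^3}\,{A_0^2\,T\over J^2}\Big({\pi g^2T\over4\omega}\Big)^{1/3},\tag{4}$$

when both sides are averaged over a frequency window of any fixed relative width. Equation (2) is derived by power counting in the standard low-energy theory, and is not a theorem about the lattice model. Equation (3) is proved in full.

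For an isotropic hyperfine coupling $A(r)$ and a weak field, the rate is

$${1\over T_1}=\int dt\,e^{i\omega t}\langle O(t)O(0)\rangle,\qquad O=\sum_rA(r)S_r^z .\tag{5}$$

The time evolution is that of Eq. (1), and $\omega\ll T$ is the electronic Larmor frequency [5]. At $T\ll J$ the uniform spin density is the sum of right- and left-moving SU(2) currents $\vec J_1$ and $\vec J_2$, governed by [10]

$$H={2\pi v\over3}\int dx\,(:\!\vec J_1^{\,2}\!:+:\!\vec J_2^{\,2}\!:)-2\pi vg\int dx\,\vec J_1\cdot\vec J_2,\qquad v={\pi J\over2}.$$

The current algebra $[J_k^a(x),J_k^b(y)]=i\epsilon^{abc}J_k^c\,\delta(x-y)\mp(i/4\pi)\delta^{ab}\delta'(x-y)$ gives

$$(\partial_t\pm v\partial_x)\vec J_{1,2}=\pm2\pi vg\,\vec J_1\times\vec J_2\pm\tfrac12vg\,\partial_x\vec J_{2,1}.$$

Modes with $v|q|\gtrsim T$ renormalize $g$ to its value at the scale $T$. At longer wavelengths each component of each current has variance $T/4\pi v$ per unit length, since the uniform susceptibility is $1/2\pi v$. Define

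$$\tau=\omega_0t,\qquad\xi=\omega_0x/v,\qquad x_{1,2}=\xi\mp\tau,\qquad\vec J_k=(gT/4v)\,j_k .$$

The fields $j_k$ then have unit variance per unit $\xi$. Their commutators are $O(g)$, as is the last term in the equation of motion. The thermal length is $O(g^2)$ in units of $\xi$, so the $n$th cumulants of the smeared fields are $O(g^{n-2})$. The applied field gives $j_k$ a mean of $g\omega/4\omega_0$. For $g\to0$ at fixed $\omega/\omega_0$ there remain the classical equations

$$\partial_2j_1=\partial_1j_2=j_1\times j_2,\qquad\partial_k=\partial/\partial x_k,\tag{6}$$

with independent unit white noises as initial data. A classical reduction was used for gapped chains in Ref. [11]. The autocorrelation of $j_1+j_2$ at fixed $\xi$ has the form $2\delta(\tau)+c(|\tau|)$, where the first term is the result for free currents. This defines $c$, and Eq. (5) then gives Eq. (2).

Equations (6) are those of the principal chiral model [12], which has been studied with random data in Ref. [13]. A precise definition of the solution is given next. A vector $y$ is identified with the matrix $\frac i2\vec\sigma\cdot y$. Equations (6) are then the compatibility conditions of

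$$\partial_k\Psi={j_k\over z-u_k}\,\Psi,\qquad u_{1,2}=\pm\tfrac12 .$$

Let $\Psi_{PQ}(z)$ transport solutions from the point $P$ to $Q$. At large $z$, $\Psi_{PQ}=1+h_{PQ}/z+\dots$, where $h_{PQ}=\int_P^Q\sum_kj_k\,dx_k$. Along a segment of length $a$ in a direction with rapidity $u$, $\Psi$ is distributed as the solution $M_u(a;z)$ of the Stratonovich equation

$$dM={\circ\,dW\over z-u}\,M,\qquad M_u(0;z)=1,\tag{7}$$

where $W$ is a three-dimensional Brownian motion. This is the limit obtained from smoothed noise. The matrix $M_u$ is analytic for $z\ne u$, unimodular, unitary for real $z$, and equal to 1 at infinity.

Any product of two such matrices with $u\ne u'$ can be written in the opposite order,

$$M_uM_{u'}=\tilde M_{u'}\tilde M_u,\tag{8}$$

with new factors that depend smoothly on the old ones. This is the global Birkhoff factorization for loops unitary on the real axis [14]. The factors are unique by Liouville's theorem.

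The exchange preserves the joint distribution of independent factors. To see this, consider first two linear factors $z-u+is\,\vec\sigma\cdot n$ and $z-u'+is'\vec\sigma\cdot n'$, with unit vectors $n,n'$. Their exchange conserves $sn+s'n'$ and commutes with rotations. It therefore rotates the pair about $sn+s'n'$ by an angle depending only on $n\cdot n'$, which preserves the uniform measure (compare Ref. [15]). The solution of Eq. (7) is a limit in distribution of products of normalized linear factors with $s\to0$. By continuity the property extends to Eq. (8), and to the exchange of $M_u$ with one linear factor.

It is useful to allow any finite number of directions $x_k$, with distinct real rapidities $u_k$. Independent factors (7) are placed along a path on which no coordinate decreases, and $\Psi$ at other points is obtained by exchanges. Uniqueness makes the result independent of their order. Every such path then carries independent factors, and the distribution of $\Psi$ is invariant under translations and spin rotations.

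For the two physical directions, define $V(P)=\frac13E|h_{0P}|^2$, where $E$ is the noise average. With $e=(\ell,\ell)$, the spins in two intervals of length $\ell$ have the covariance

$$\mathcal C(P,e)=\tfrac13E[h_{0,e}\cdot h_{P,P+e}]=\tfrac12[V(P+e)-2V(P)+V(P-e)] .\tag{9}$$

At $P=(-\tau,\tau)$ put $c_\ell(\tau)=\mathcal C(P,e)/\ell^2$. Then $c=\lim_{\ell\to0}c_\ell=\frac12\partial_\xi^2V$. In what follows $\lesssim$ denotes an inequality up to a constant factor, and $\|X\|_p=(E|X|^p)^{1/p}$.

As a test of the reduction, the short-time behavior can be compared with Ref. [5]. Let $M(z)$ belong to a segment of length $b$ in direction 2, located at $x_1=a$, and write $\ln M=\sum_nh_n(z-u_2)^{-n}$. Differentiating Eq. (8) gives a diffusion in $a$,

$$dM={XM-M\,M(u_1)^{-1}XM(u_1)\over z-u_1},\qquad X=\circ\,dW .\tag{10}$$

Spin conservation around a rectangle gives $V(a,-b)=a-b+2\rho$, with $\rho=\frac13E[h_1(0)\cdot h_1(a)]$.

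The generator $\mathcal L$ of Eq. (10) obeys $\mathcal Lh_1=M^{-1}\partial_zM|_{u_1}$, so that $\frac13E[h_1\cdot\mathcal Lh_1]=e^{-b}-1$. Since $h_n=O(b^{n/2})$, $\mathcal L$ acts on vectors as $-1+\mathcal L_1+\mathcal L_2+\dots$, where $\mathcal L_n$ is of relative order $b^{n/2}$. Expansion of Eq. (10) yields

$$\mathcal L_1h_1=-2h_2,\qquad\mathcal L_2h_1=-3h_3+\tfrac12[h_1,h_2],\qquad\mathcal L_1^2h_1=4h_3+[h_1,h_2]+\tfrac13|h_1|^2h_1 .$$

Hence $\frac13E[h_1\cdot h_3]=-b^2/6$. Together with $E|h_1|^4=15b^2$ this gives, order by order in $a$,

$$\rho=e^{-a}\big[b+\tfrac12b^2(a+a^2)\big]+O(b^3).$$

The symmetry of $V(a,-b)$ under $a\leftrightarrow b$ now fixes all terms of total degree five or less, and

$$c(\tau)=2-2\tau+\tfrac73\tau^3+O(\tau^4).\tag{11}$$

In the same limit the theory of Ref. [5] corresponds to $\Phi={\rm Re}\sqrt{1+4i/\Omega}$, or

$$c=2e^{-2\tau}[I_0(2\tau)+I_1(2\tau)]=2-2\tau+2\tau^2-\dots$$

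Its current relaxation rate $\pi g^2T=4\omega_0$ is thus reproduced exactly, but the resummation fails at order $\tau^2$.

Equation (10) also gives a bound that is needed later. Each $\mathcal L^nh_1$ is a polynomial in derivatives of $M^{\pm1}$ at the real point $u_1$, and the moments of these grow polynomially in $b$. All derivatives $\partial_a^nV$ are therefore polynomially bounded for $a,b\ge0$. The same holds for $\partial_b^nV$ by symmetry, and for mixed derivatives by localization and Fourier transformation.

The long-time analysis rests on the following estimate. Let $\Delta=Q-P$, $|\Delta|=\sum_k|\Delta_k|$, $|u_k|\le r$, $\lambda\ge4r$, and $\beta=31/10$. Suppose that one of two conditions holds:

(a) $\sum_k\Delta_k=0$ and $|\Delta|\,r\le\lambda^3$;

(b) $\sum_k\Delta_k=\sum_k\Delta_ku_k=0$ and $|\Delta|\,r^{\beta-2}\le\lambda^\beta$.

Then $d_{PQ}(z)=2\ln|\Psi_{PQ}(z)|$, where $|\cdot|$ is the operator norm, and $h_{PQ}$ satisfy

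$$\Big\|\sup_{|z|\ge2\lambda}d_{PQ}(z)\Big\|_{3/2}\lesssim1,\qquad\|h_{PQ}\|_{3/2}\lesssim\lambda .\tag{12}$$

The proof derives an exact elliptic equation in the spectral parameter, bounds its source, and integrates it.

Fix $w=\theta+is$ with $s>0$, and consider the two-dimensional space of solutions $\psi_Q=\Psi_{PQ}(w)\psi_P$. The determinant $\psi\wedge\eta$ of two solutions is independent of position. Each point $S$ defines a unimodular hermitian form $|\psi_S|^2$, which is a point of hyperbolic three-space, and $d_{PQ}$ is the hyperbolic distance. Let $d\omega_S$ be the probability measure that makes the direction of $\psi_S$ uniform. Let $\chi_S$ be orthogonal to $\psi_S$, with $\psi_S\wedge\chi_S=1$. Three quantities, all additive along paths, are defined by

$$f_{PQ}=\ln{|\psi_Q|^2\over|\psi_P|^2},\qquad\Psi_{PQ}\chi_P=\chi_Q+\kappa_{PQ}\psi_Q,\qquad I_{PQ}=\psi_Q\wedge(\partial_w\Psi_{PQ})\psi_P .$$

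Parametrize the solutions as $\psi=\psi^0+\zeta\eta$, with $\psi^0\wedge\eta=1$. Then $\kappa=\partial_\zeta f$, the measure $dm=|\psi_S|^4d\omega_S=d^2\zeta/\pi$ is independent of $S$, and $\partial_\zeta\partial_{\bar\zeta}\ln|\psi_S|^2=|\psi_S|^{-4}$. Let $L$ and $R$ be the coordinatewise minimum and maximum of $P$ and $Q$. An integration by parts gives

$$\Theta\equiv\int dm\,\kappa_{PQ}\bar\kappa_{LR}=\int f_{PQ}\,(d\omega_L-d\omega_R).\tag{13}$$

Diagonalizing $\Psi_{PQ}^\dagger\Psi_{PQ}$ shows that

$$|\psi_P|^2|\kappa_{PQ}|={2\sinh d\,\sin\vartheta\cos\vartheta\over e^d\cos^2\vartheta+e^{-d}\sin^2\vartheta}\le\min(\sinh d,\tan\vartheta),\tag{14}$$

where $d=d_{PQ}$ and $\cos^2\vartheta$ is uniform under $d\omega_P$. The mean of $\tan\vartheta$ is $\pi/2$, and $\kappa_{LR}=\kappa_{PR}-\kappa_{PL}$. Thus $\int dm\,|\kappa_{PQ}\kappa_{LR}|\le\pi\sinh d$. Dividing the geodesic from $P$ to $Q$ into short pieces improves this to

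$$\int dm\,|\kappa_{PQ}\kappa_{LR}|\le\pi\,d_{PQ},\tag{15}$$

which holds for any four points of hyperbolic space.

The quantity to be estimated is

$$\phi(w)=\int f_{PQ}\,d\omega_L=U(d_{LQ})-U(d_{LP}),\qquad U(d)=d\coth d-1 .$$

For a fixed vector $\psi$, Itô's formula shows that $\ln|M_u(a;w)\psi|^2$ has both drift and variance equal to $s^2/|w-u|^4$ per unit $a$. Therefore

$$E\phi=\sum_k{\Delta_ks^2\over|w-u_k|^4},\qquad\|\phi-E\phi\|_2\le\sum_k{|\Delta_k|^{1/2}s\over|w-u_k|^2}.\tag{16}$$

To compare $\phi$ with $\Theta$ and $d_{PQ}$, draw solutions $\psi$ from $d\omega_L$ and $\eta$ from $d\omega_R$. At $S=P$ or $Q$ their directions are independent and uniform, because $\Psi_{LS}$ and $\Psi_{SR}$ are independent and isotropic. Hence $p_S=|\psi\wedge\eta|^2/(|\psi_S|^2|\eta_S|^2)$ is uniform on $[0,1]$. One has $f_{PQ}(\psi)+f_{PQ}(\eta)=\ln(p_P/p_Q)$. Expanding a unit vector in $\psi_P$ and $\eta_P$ also gives $d_{PQ}\le\max[f_{PQ}(\psi),f_{PQ}(\eta)]+\ln(4/p_P)$. Averaging the first relation over $\psi$, and then over $\eta$, leads to

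$$\Theta=2\phi+O(1),\qquad d_{PQ}\le|\phi|+O(1),\tag{17}$$

where every moment of the $O(1)$ terms is bounded by a universal constant.

The elliptic equation follows from a Darboux transformation. Given a solution $\psi$ at $w$, let $\Pi_S$ project on $\psi_S$, and put

$$B_S(z)=(z-w)\Pi_S+(z-\bar w)(1-\Pi_S),\qquad\tilde\Psi_{PQ}=B_Q\Psi_{PQ}B_P^{-1}.$$

The poles of $\tilde\Psi$ at $w$ and $\bar w$ cancel. Taking $z\to w$ gives

$$\tilde\Psi_{PQ}\chi_P=\chi_Q,\qquad\tilde\Psi_{PQ}\psi_P=\psi_Q+2isI_{PQ}\chi_Q .$$

The map $(\Psi,\psi)\to(\tilde\Psi,\chi)$ is thus an involution, apart from a sign of $\psi$, and

$$\tilde\kappa_{PQ}=-2isI_{PQ},\qquad|\chi_S|=1/|\psi_S| .\tag{18}$$

The relation $B_R\Psi_{LR}=\tilde\Psi_{LR}B_L$ is an exchange with a linear factor. The involution therefore carries the measure $E\int d\omega_L$ to $E\int d\omega_R$.

Now hold $\psi_L$ fixed as $w$ varies, and write $\partial=\partial_w$. Define

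$$\Xi={\psi_R^\dagger\,\Psi_{QR}(\partial\Psi_{PQ})\psi_P\over|\psi_R|^2}.$$

Direct differentiation gives $\bar\partial\Xi=I_{PQ}\bar I_{LR}/|\psi_R|^4$. The decomposition $\partial\psi_S=(\partial\ln|\psi_S|^2)\psi_S+I_{LS}\chi_S$ gives

$$\Xi=\partial f_{PQ}+\varrho_Q-\varrho_P,\qquad\varrho_S=I_{LS}\kappa_{SR}.$$

Let $F$ be a square-integrable function of $\Psi$, and let $F^\psi$ be its value after the transformation. Multiply $4s^2\bar\partial\Xi$ by $F$, average with $E\int d\omega_L$, and apply the involution. Equations (13) and (18) then give the exact identity

$$(s^2\nabla_w^2-2)\,E[F\phi]=E[F(\Theta-2\phi)]-4s^2\bar\partial\,E\!\int\! d\omega_L\,F(\varrho_Q-\varrho_P)+\mathcal T,\tag{19}$$

$$\mathcal T(w)=E\int dm\,\kappa_{PQ}\bar\kappa_{LR}\,(F^\psi-F).$$

The first two terms on the right are easily controlled. Given $\Psi_{LS}$ and $\psi_L$, the factor $|\psi_S|^2|\kappa_{SR}|$ is bounded by the variable $\tan\vartheta$ of Eq. (14). The involution on the segment $LS$ bounds $2s|I_{LS}|/|\psi_S|^2$ by a variable with the same distribution. Since $\tan^{3/2}\vartheta$ is integrable, $\|\varrho_S\|_{3/2}\lesssim1/s$. Equation (17) gives $\|\Theta-2\phi\|_{3/2}\lesssim1$.

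To treat $\mathcal T$, fix $z_0$ in the upper half-plane and choose

$$F=\varphi(1+\varphi^2)^{-1/4}-\text{const},\qquad\varphi=\phi(z_0)-E\phi(z_0),\qquad EF=0 .$$

As a function of the hyperbolic points $L,P,Q$ at $z_0$, $F$ has bounded first and second derivatives. Let $D$ be the hyperbolic distance between $z_0$ and $w$ in the upper half-plane. The transformation replaces the form at $S$ by the one with matrix $\exp(-\epsilon\,\vec\sigma\cdot n_S)$. Here $\epsilon=\ln\coth(D/2)$, and $n_S$ is the Bloch vector of the solution used at $w$. Equation (15) thus gives $|\mathcal T|\lesssim\epsilon\,Ed_{PQ}(w)$, which suffices for $D\le1$. For $D>1$ one more order is needed:

$$\mathcal T=-\epsilon\sum_{S=L,P,Q}E[Z_S\cdot Y_S]+O\big(\epsilon^2Ed_{PQ}(w)\big),\qquad Y_S=\int dm\,\kappa_{PQ}\bar\kappa_{LR}\,n_S .$$

The bounded vector $Z_S$ is the gradient of $F$ with respect to the form at $S$, and depends only on $\Psi(z_0)$. The vector $Y_S$ depends only on $\Psi(w)$, and $|Y_S|\le\pi d_{PQ}(w)$.

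These two vectors are weakly correlated, because a symmetry rotates one relative to the other. (Averaging over commuting symmetries is also the method of Ref. [9].) Let $u$ be a finite end point of the perpendicular bisector of $z_0$ and $w$. Then $\alpha=1/(w-u)$ and $\alpha_0=1/(z_0-u)$ have equal imaginary parts, and $\mu=\alpha-\alpha_0$ obeys $|\mu|=2\sinh(D/2)|{\rm Im}\,\alpha|$. Translate all four points by $a$ in a direction with rapidity $u$. This leaves $E[Z_S\cdot Y_S]$ unchanged. It replaces $\Psi_{SS'}$ by $M_{S'}\Psi_{SS'}M_S^{-1}$, where each $M_S$ solves an equation of the form (7).

At $z=z_0$ and $z=w$ write $M_S=\mathcal U_SN_S$, where $\mathcal U_S$ solves the same equation with $1/(z-u)$ replaced by its real part. The factor $N_S$ then solves a linear equation with noise strength $|{\rm Im}\,\alpha|$. For $a=k/\mu^2$ and $1\le k\le n=\lceil e^{3D/5}\rceil$ this gives

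$$\|\delta\|_3\lesssim\sqrt n\,e^{-D/2}\lesssim e^{-D/5},\qquad\delta=\sum_{S,z}|N_S(z)-1| .$$

The factors $N_S$ move the hyperbolic points and the vectors $n_S$ by $O(\delta)$. They therefore change $Z_S$ by $O(\delta)$. By Eq. (15) and the additivity of $\kappa$, they change $Y_S$ by $O[\delta(1+d_{PQ})]$.

The unitary factors rotate $Y_S$ relative to $Z_S$ by $\mathcal U_S(z_0)^{-1}\mathcal U_S(w)$. This is a Brownian motion on SU(2) of strength $\mu$, so the corresponding rotation matrices satisfy $E\,{\rm tr}\,O_kO_{k'}^T=3e^{-|k-k'|}$. Their average over $k$ is bounded and has mean square $O(1/n)$. Its 3-norm is thus $O(n^{-1/3})=O(e^{-D/5})$. Averaging over $k$ and using Hölder's inequality now gives

$$|\mathcal T(w)|\lesssim e^{-6D/5}\big(1+\|d_{PQ}(w)\|_{3/2}\big),\qquad D>1 .\tag{20}$$

The Green function of $2-s^2\nabla^2$ is the Legendre function $Q_1(\cosh D)/2\pi$. Both it and its gradient decay as $e^{-2D}$, while circumferences grow as $e^D$. No boundary term arises when Eq. (19) is inverted, since Eq. (16) bounds $|E[F\phi]|$ by a harmonic function, whose circular means do not grow. Define $\Sigma(w)=\|\phi(w)-E\phi(w)\|_{3/2}$. The choice of $F$ gives $\Sigma(z_0)^{3/2}\lesssim1+E[F\phi(z_0)]$ and $\|F\|_3\lesssim\Sigma(z_0)^{1/2}$. After the $\bar\partial$ term is integrated by parts, Eqs. (17), (19), and (20) yield

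$$\Sigma(z_0)^{3/2}\lesssim1+\int{d^2w\over s^2}\,\mathcal K(D)\,\big(|E\phi|+\Sigma\big),\qquad\mathcal K=e^{-16D/5}\big[1+\ln_+^2(1/D)\big].\tag{21}$$

Multiply this by $\cosh^{-\beta}D(z,z_0)$ and integrate over $z_0$ with the hyperbolic area element. All integrals are finite by Eq. (16). When $z_0$ runs over a circle of radius $D'$ about $w$, the law of cosines bounds the mean of the weight by a constant times $e^{(\beta-1)D'}\cosh^{-\beta}D(z,w)$. Since $\beta<16/5$, the convolution of $\mathcal K$ with the weight is bounded by a multiple of the weight. The term linear in $\Sigma$ can then be absorbed on the left, using $\Sigma\le\varepsilon\Sigma^{3/2}+\varepsilon^{-2}$ with a small $\varepsilon$. The result is

$$\int{d^2w\over s^2}{\Sigma(w)^{3/2}\over\cosh^\beta D(z,w)}\lesssim1+\int{d^2w\over s^2}{|E\phi(w)|\over\cosh^\beta D(z,w)} .\tag{22}$$

Take $|z|\ge\lambda$. For $|w|\ge2r$, Eq. (16) gives $|E\phi|\lesssim|\Delta|\,r\,s^2/|w|^5$ in case (a), and $|E\phi|\lesssim|\Delta|\,r^2s^2/|w|^6$ in case (b). In both cases $E\phi$ is bounded for $|w|>\lambda/2$, so that region contributes $O(1)$. For $|w|\le\lambda/2$ the weight is $O[(s/\lambda)^\beta]$. The region $|w|\le2r$ then contributes $O(|\Delta|r^{\beta-2}/\lambda^\beta)$. Because $3<\beta<4$, the remaining annulus contributes $O(|\Delta|r/\lambda^3)$ in case (a), and $O(|\Delta|r^{\beta-2}/\lambda^\beta)$ in case (b). The right side of Eq. (22) is therefore bounded.

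With Eq. (17), the mean of $Ed_{PQ}^{3/2}$ is then bounded on every small hyperbolic disk of fixed radius centered in $|z|\ge\lambda$. Covering by such disks, and using $d_{PQ}(\bar z)=d_{PQ}(z)$, bounds its euclidean mean over $\lambda\le|z|\le3\lambda$. Since $d_{PQ}$ is subharmonic for $|z|>r$, including infinity, the first part of Eq. (12) follows.

Let $\mathcal M$ denote the supremum in Eq. (12), and put $\nu=1/z$. The function $d_{PQ}$ vanishes for real $\nu$, so the maximum principle in a half-disk gives $d_{PQ}\lesssim\mathcal M\lambda|{\rm Im}\,\nu|$ for $|\nu|\le1/3\lambda$. Cauchy's formula on circles of radius $1/[12\lambda(1+\mathcal M)]$ now gives, for real $|\nu|\le1/4\lambda$,

$$|\partial_\nu^n\Psi_{PQ}|\lesssim[\lambda(1+\mathcal M)]^n,\qquad n=1,2 .\tag{23}$$

At $\nu=0$ this completes the proof of Eq. (12).

The estimate is first applied to the coarse-grained autocorrelation. Equation (7) is invariant under $(z,u,a)\to(rz,ru,r^2a)$, which multiplies $h$ by $r$. With $r=\tau^{-1/3}$, the physical point at position $y\tau^{2/3}$ and time $t\tau$ becomes the point with coordinates $y\mp t/r$ in two directions of rapidities $\pm r/2$. For this point $\sum x_k=2y$ and $\sum x_ku_k=-t$, both independent of $r$.

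The points belonging to $r$ and to $r'\in[r/2,r)$ can be placed in one system with four directions. Their difference satisfies condition (b) with $|\Delta|\lesssim1/r$ and $\lambda\sim r^{(\beta-3)/\beta}=r^{1/31}$. By Eq. (12) the two values of $h$ differ by $O(r^{1/31})$ in the 3/2-norm, which is summable under repeated halving of $r$. The equal-time increments of $h$ are gaussian, with variances independent of $r$. Hölder's inequality therefore shows that, for each fixed $y>0$,

$$\lim_{\tau\to\infty}\tau^{2/3}c_{\,y\tau^{2/3}}(\tau)\quad\text{exists and is finite.}\tag{24}$$

It remains to exclude structure on lengths shorter than $\tau^{2/3}$. This is done with Lorentz invariance, which here plays the part of Galilean invariance in the Burgers equation [16]. Let $\delta_\ell^2$ be the second difference in $\xi$ with step $\ell$. Equation (9) gives

$$c_{2\ell}-c_\ell={\delta_\ell^2\delta_\ell^2V\over8\ell^2}={\delta_\ell^2\,\mathcal C(P,e)\over4\ell^2}.\tag{25}$$

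Regard $\Psi$ as a function of $1/z$. For real $|\nu|\le1$, form $\Psi_{LS'}(\nu)^{-1}\Psi_{SS'}(\nu')\Psi_{LS}(\nu)$, where $L$ now precedes all points considered, and use the variable $(\nu'-\nu)/(1-\nu\nu'/4)$. Substitution shows that this matrix again obeys Eq. (7). The noise in direction 1 or 2 is multiplied by $e^{\pm\upsilon/2}=[(2+\nu)/(2-\nu)]^{\pm1}$ and rotated by $\Psi_{LS}(\nu)^{-1}$. The rotation is nonanticipating, and its Itô correction $\sum_a[\sigma^a,\sigma^a]$ vanishes, so the rotated noise is again white. The new system is thus distributed as the old one at the boosted points $\Lambda x=(e^\upsilon x_1,e^{-\upsilon}x_2)$. Differentiating at $\nu'=\nu$ gives

$$\mathcal C(\Lambda P,\Lambda e)=\tfrac13E\big[k_P\cdot\Psi_{0P}\,k_0\,\Psi_{0P}^{-1}\big],\qquad k_S=(1-\tfrac14\nu^2)\,\Psi_{S,S+e}^{-1}\partial_\nu\Psi_{S,S+e},\tag{26}$$

with all matrices evaluated at $\nu$. A displacement of $P$ has been converted into a change of the spectral parameter.

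Take $P=(-\tau,\tau)$ and $\lambda=2\tau^{1/3}$, so that condition (a) holds. Let $\ell$ be at most a small multiple of $\tau^{2/3}$, and fix $\nu\simeq\ell/2\tau$ by $\tau\sinh\upsilon=\ell$. The vectors $k_S$ and their derivatives are iterated stochastic integrals over a length $2\ell$. Hence $\|\partial_\nu^nk_S\|_p\lesssim\sqrt\ell\,(1+\sqrt\ell)^n\lesssim\sqrt\ell\,\lambda^n$ for every $p$.

Consider the second difference of the bracket in Eq. (26) at the values $\nu,0,-\nu$, and put $\varsigma=\lambda\nu(1+\mathcal M)$. Where $\varsigma\le1$, it is an integral of the second derivative, to which Eq. (23) applies. Where $\varsigma>1$, the three terms are bounded separately by unitarity. It is thus at most $\ell\min(1,\varsigma^2)\le\ell\varsigma^{5/4}$ times a variable with bounded moments of all orders. Since $5/4<3/2$, Eq. (12) bounds its mean by $O[\ell(\ell/\tau^{2/3})^{5/4}]$.

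The boosted arguments differ from $P\mp e$ and $e$ by $O(\ell^2/\tau)$. The resulting error is small. Along either light-cone direction a second difference of $V$ with step $a$ is at most $2a$ in magnitude, because it is twice a covariance of increments of variance $a$. A difference quotient of $V$ therefore changes by at most 1 when its step is doubled. It is $O(1)$ at step $\tau$, and so it is $O[\ln(\tau/a)]$ at step $a$. Equation (25) then gives

$$|c_{2\ell}-c_\ell|\lesssim\tau^{-2/3}(\ell/\tau^{2/3})^{1/4}+\tau^{-1}\ln(\tau/\ell).$$

Sum this while halving $\ell$ down to $\tau^{-N}$. For a sufficiently large fixed $N$, the polynomial bound on the derivatives of $V$ makes the remaining difference from $c$ smaller than $1/\tau$. For small fixed $y$ and large $\tau$, therefore,

$$\tau^{2/3}\big|c(\tau)-c_{\,y\tau^{2/3}}(\tau)\big|\lesssim y^{1/4}+\tau^{-1/3}\ln^2\tau .\tag{27}$$

Letting $\tau\to\infty$ and then $y\to0$, Eqs. (24) and (27) prove that the limit (3) exists and is finite.

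To show that $K>0$, note from Eq. (25) that $c_\ell-c_{2\ell}$ is the autocorrelation of $\delta_\ell^2h/2\ell$, and so is positive definite. The integral of $c_\ell$ against the positive definite kernel $(1-|\tau|/\tau_0)_+$ therefore cannot decrease when $\ell$ is halved. Since $|c_\ell|\le2/\ell$, the region $|\tau|<\ell$ contributes at most 4 as $\ell\to0$. For every $\ell$ this gives

$$4+2\int_0^{\tau_0}(1-\tau/\tau_0)\,c(\tau)\,d\tau\ \ge\ \int(1-|\tau|/\tau_0)_+\,c_\ell(\tau)\,d\tau .\tag{28}$$

The spin in an interval changes only by transfer through its two ends. For $|\tau|\le\tau_0$, Eq. (12) bounds each transfer by $O(\tau_0^{1/3})$ in the 3/2-norm. Thus $\ell^2c_\ell\ge2\ell-O(\ell^{1/2}\tau_0^{1/3})$, and $c_\ell\ge1/\ell$ when $\ell$ is a large fixed multiple of $\tau_0^{2/3}$. The right side of Eq. (28) is then at least a positive multiple of $\tau_0^{1/3}$, while the left side is $\frac92K\tau_0^{1/3}+o(\tau_0^{1/3})$. Hence $K>0$, which completes the proof of Eq. (3).

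The frequency dependence now follows by dominated convergence. As $\Omega\to0$,

$${1\over\Omega}\int_0^\Omega\Phi\,d\Omega'=1+\int_0^\infty c(\tau){\sin\Omega\tau\over\Omega\tau}\,d\tau\simeq{3\sqrt3\over4}\,\Gamma(1/3)\,K\,\Omega^{-1/3}.$$

Taking the difference of two such integrals gives Eq. (4).

These results can be compared with earlier work. The staggered part of $1/T_1$ is of order $A_\pi^2/(J\sqrt g)$ [2,3]. At fixed $\omega/\omega_0$ it dominates as $T\to0$, as concluded in Ref. [1], unless $A_\pi$ vanishes. The uniform part (2), however, has no finite limit as $\omega\to0$. The finite values obtained from imaginary-time data should be read as averages over a peak whose width $\omega_0$ is much less than $T$.

In the time domain, Eq. (3) gives $\langle S_0^z(t)S_0^z\rangle\simeq K(gT/4v)^2(\omega_0t)^{-2/3}$. The amplitude is proportional to $T^{4/3}g^{2/3}$, and the tail begins at $t\sim1/g^2T$. The forms $T^2$ and $1/T$ fitted in Ref. [8] should accordingly not persist to the lowest temperatures. For Sr$_2$CuO$_3$ at 295 K, with $J\approx2200$ K, the running coupling of Ref. [5] is $g\approx0.27$. Then $\omega_0\approx17$ K, which corresponds to a field of about 12 T. Laboratory fields thus lie in the crossover region of $\Phi$, where no pure power law is expected.

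In summary, the long-wavelength part of $1/T_1$ at low temperature has been expressed through a single scaling function, which reproduces the known damping rate but is not diffusive. The associated autocorrelation has been proved to follow $K\tau^{-2/3}$ at a single point, without averaging in space or time. This fixes both the frequency and the temperature dependence of the rate for $\omega\ll\omega_0$. The number $K$ has not been evaluated. The limit $g\to0$ was taken first, and the uniformity of its corrections as $\omega/\omega_0\to0$ has not been proved.

Since Eqs. (6) are classical and contain no parameters, one simulation would determine $K$ and the whole function $\Phi$. The prediction that $^{17}$O data for $1/T_1T$ at different fields and temperatures fall on one curve, when graphed against $\omega/g^2T$, can be tested even without it.

---

[1] A. W. Sandvik, Phys. Rev. B **52**, R9831 (1995); arXiv:cond-mat/9509118.

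[2] S. Sachdev, Phys. Rev. B **50**, 13006 (1994).

[3] O. A. Starykh, R. R. P. Singh, and A. W. Sandvik, Phys. Rev. Lett. **78**, 539 (1997); V. Barzykin, Phys. Rev. B **63**, 140412(R) (2001).

[4] K. R. Thurber, A. W. Hunt, T. Imai, and F. C. Chou, Phys. Rev. Lett. **87**, 247202 (2001).

[5] J. Sirker, R. G. Pereira, and I. Affleck, Phys. Rev. Lett. **103**, 216602 (2009); Phys. Rev. B **83**, 035115 (2011).

[6] M. Ljubotina, M. Žnidarič, and T. Prosen, Phys. Rev. Lett. **122**, 210602 (2019).

[7] S. Gopalakrishnan and R. Vasseur, Phys. Rev. Lett. **122**, 127202 (2019). A kinetic calculation of the temperature-dependent superdiffusion constant is given by J. De Nardis, S. Gopalakrishnan, E. Ilievski, and R. Vasseur, Phys. Rev. Lett. **125**, 070601 (2020). Equation (19) was suggested by the picture of independently distributed solitons; see P. A. Ferrari, C. Nguyen, L. T. Rolla, and M. Wang, Forum Math. Sigma **9**, e60 (2021), and J. Kethepalli, A. Urilyon, and J. De Nardis, arXiv:2611.33274.

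[8] M. Dupont, N. E. Sherman, and J. E. Moore, Phys. Rev. Lett. **127**, 107201 (2021).

[9] K. Takasan, arXiv:2612.51189. Related derivations of the second moment are reported in Refs. 26, 27, and 43 of that paper, the first two including its prefactor.

[10] I. Affleck, D. Gepner, H. J. Schulz, and T. Ziman, J. Phys. A **22**, 511 (1989); S. Lukyanov, Nucl. Phys. B **522**, 533 (1998).

[11] C. Buragohain and S. Sachdev, Phys. Rev. B **59**, 9285 (1999).

[12] V. E. Zakharov and A. V. Mikhailov, Sov. Phys. JETP **47**, 1017 (1978), where the linear problem and the dressing transformation are given; L. D. Faddeev and N. Yu. Reshetikhin, Ann. Phys. (N.Y.) **167**, 227 (1986).

[13] B. Bringmann, J. Lührmann, and G. Staffilani, arXiv:2111.07381; Z. Brzeźniak and J. Jendrej, arXiv:2206.13605; B. Bringmann, arXiv:2309.06261.

[14] D. Brander, J. Geom. Phys. **58**, 1792 (2008).

[15] Ž. Krajnik and T. Prosen, J. Stat. Phys. **179**, 110 (2020).

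[16] D. Forster, D. R. Nelson, and M. J. Stephen, Phys. Rev. A **16**, 732 (1977).
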